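\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=150mm,textheight=230mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\te}{\widehat\otimes_{\eps}}
\newcommand{\tp}{\widehat\otimes_{\pi}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{Explicit Daugavet Spaces Whose Tensor Squares Fail the Daugavet Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B04, 46B28; Secondary 46B20}
\keywords{Daugavet property, injective tensor product, projective tensor product,
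strongly exposed point, bilinear form}

\begin{document}

\begin{abstract}
We give a short proof of Hamad's theorem that the Daugavet property can be lost
in injective and in projective tensor squares. Let $W$ consist of the bounded
measurable functions on $S^2\times[0,1]$ whose mean over the second variable is a
linear function of the first. Our injective example is a quotient of $L_1$ with
dual $W$, and our projective example is the space of continuous functions in $W$.
One elementary estimate for bilinear forms settles both cases. The dual of the
injective example has the Daugavet property as well.
\end{abstract}
\maketitle

\section{Introduction}

We work over the real field. A Banach space $V$ is said to have the
\emph{Daugavet property} when
\[
 \norm{\id+T}=1+\norm T
\]
holds for all operators $T\colon V\to V$ of rank one; see \cite{KSSW}. Taking
adjoints shows that $V$ has this property whenever $V^*$ has it.

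Werner asked in \cite[Section~6]{Werner} whether injective and projective tensor
products inherit the Daugavet property from their factors. One Daugavet factor is
not enough, by examples of Kadets, Kalton and Werner for complex scalars
\cite[Section~4]{KKW} and of Langemets, Lima and Rueda Zoca for real scalars
\cite[Section~3]{LLR}. For two Daugavet factors, the answer is positive for
injective products of $L_1$-spaces and for projective products of $L_1$-preduals
\cite{RTV}, and also under hypotheses involving the weak operator Daugavet
property \cite{MRZ,RZ}. Hamad \cite{Hamad} recently showed that in general it is
negative for both products. We give a simpler proof of his theorem.

Two standard facts about tensor norms will be used; see \cite{Ryan}. Write
$\mathcal B(V)$ for the space of bounded bilinear forms on $V\times V$. Then
$(V\tp V)^*=\mathcal B(V)$ isometrically. Also, by the definition of the injective
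norm,
\begin{equation}\label{eq:embedding}
 V\te V\longrightarrow\mathcal B(V^*),\qquad z\longmapsto\beta_z,\qquad
 \beta_z(f,g)=(f\otimes g)(z),
\end{equation}
is an isometric embedding.

Let $E=\R^3$, with Euclidean norm $|\cdot|$ and standard basis $e_1,e_2,e_3$, and
let $H$ be the Euclidean plane spanned by $e_1,e_2$.

\begin{theorem}[{Hamad \cite[Theorem~1.2]{Hamad}}]\label{thm:main}
There are separable Banach spaces $X$ and $Y$ with the Daugavet property for which
$Z_\eps=X\te X$ and $Z_\pi=Y\tp Y$ satisfy the following.
\begin{enumerate}
\item The unit ball of $Z_\eps$ has a strongly exposed point, and the unit ball of
$Z_\pi^*$ has a weak-star strongly exposed point.
\item For $\nu\in\{\eps,\pi\}$, some rank-one operator $T_\nu$ on $Z_\nu$ has
\[
 \norm{T_\nu}=1,\qquad \norm{\id_{Z_\nu}+T_\nu}\le\frac{199}{100}.
\]
In particular, both $Z_\eps$ and $Z_\pi$ fail the Daugavet property.
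\item An isometric copy of $H$ is the range of a contractive projection on $X$,
and $Y$ is a closed subspace of $X^*$.
\end{enumerate}
\end{theorem}

In \cite{Hamad}, the space $X$ is the limit of an infinite sequence of
finite-dimensional extensions. Each stage is normed by a family of maps into a
space $H\oplus_1\ell_1^s$, an estimate for block operators is proved by averaging
over the circle, and this estimate is transferred to the limit. A separate
argument gives the Daugavet property of $Y$. Here the spaces are defined by a
formula, one argument gives the Daugavet property of both, and the estimate is
proved directly on them by cutting functions into finitely many pieces.

We keep Hamad's strategy of exposing the identity tensor of a Euclidean space by
the normalized trace. We also take from him the idea of testing with
perturbations bounded by $1-|\ip h\theta|$ \cite[Lemma~5.1]{Hamad}, and the final
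step leading to $199/100$ \cite[Corollary~6.3]{Hamad}. Our space $W$ is a fibrewise
relative of the mean-zero subspace of $L_\infty$ in \cite[Proposition~9.3]{Hamad}.
Its Daugavet property comes from the classical argument with disjoint bumps, which
goes back to Foia\c{s} and Singer \cite{FS} and underlies the theory of rich
subspaces \cite{KP}. The new ingredients are the spaces and the cutting argument.

Section~2 introduces the spaces and verifies the Daugavet property. Section~3
contains the estimate, which is applied to the two tensor squares in Sections~4
and~5. Section~6 draws a consequence for the weak operator Daugavet property.

\section{The two spaces}

Let $S$ be the unit sphere of $E$, with normalized surface measure $\sigma$. Give
$\Omega=S\times[0,1]$ the product $\mu$ of $\sigma$ and Lebesgue measure. Since
$\mu$ has full support, $C(\Omega)$ is a closed subspace of $L_\infty(\mu)$, with
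the same norm. Functions of $\theta\in S$ alone, or of $t\in[0,1]$ alone, are
regarded as functions on $\Omega$. Pointwise relations are understood almost
everywhere. For $a\in E$ and $f\in L_\infty(\mu)$ set
\[
 \ell_a(\theta)=\ip a\theta,\qquad \bar f(\theta)=\int_0^1f(\theta,t)\,dt,
\]
and abbreviate $\ell_{e_i}$ to $\ell_i$. Note that $\norm{\ell_a}=|a|$ and
$\lVert\bar f\rVert\le\norm f$. Define
\begin{gather*}
 W=\{f\in L_\infty(\mu):\bar f=\ell_a\text{ for some }a\in E\},\qquad
 Y=W\cap C(\Omega),\\
 X=L_1(\mu)/N,\qquad
 N=\Bigl\{\psi\in L_1(\sigma):\int_S\psi\,\ell_i\,d\sigma=0
 \text{ for }i=1,2,3\Bigr\}.
\end{gather*}
The equation $\bar f=\ell_{Pf}$ defines a contraction $P\colon W\to E$ with
$P\ell_a=a$.

\begin{lemma}\label{lem:spaces}
The spaces $X$ and $Y$ are separable, $X^*=W$ isometrically, and $Y$ is closed in
$X^*$. For $a\in E$, the class $x_a\in X$ of $3\ell_a$ satisfies
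\begin{equation}\label{eq:xa}
 f(x_a)=\ip{Pf}a\qquad(f\in W).
\end{equation}
The map $a\mapsto x_a$ is an isometry, and $\{x_a:a\in H\}$ is the range of a
contractive projection on $X$.
\end{lemma}

\begin{proof}
A function $f\in L_\infty(\mu)$ annihilates $N$ exactly when $\bar f$, as a
functional on $L_1(\sigma)$, vanishes on the common kernel of
$\ell_1,\ell_2,\ell_3$. This means that $\bar f$ lies in their span. Hence
$X^*=N^\perp=W$. Separability of $X$ and $Y$ follows from that of $L_1(\mu)$ and
$C(\Omega)$, and $Y$ is closed because $C(\Omega)$ is.

The identity $3\int_S\ell_a\ell_b\,d\sigma=\ip ab$ gives \eqref{eq:xa}. As
$P(B_W)=B_E$, it follows that $\norm{x_a}=|a|$. For $x\in X$ let
$a(x)=\ell_1(x)e_1+\ell_2(x)e_2\in H$. Then
$|a(x)|^2=\ell_{a(x)}(x)\le|a(x)|\norm x$, and $a(x_b)=b$ for $b\in H$ by
\eqref{eq:xa}. So $x\mapsto x_{a(x)}$ is the required projection.
\end{proof}

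\begin{proposition}\label{prop:DP}
The spaces $Y$, $W$ and $X$ have the Daugavet property.
\end{proposition}

\begin{proof}
Since $X^*=W$, it suffices to treat $V\in\{Y,W\}$. Let $Tf=v^*(f)g$, where
$v^*\in V^*$ and $g\in S_V$. Fix $0<\eta<1$ and $f\in B_V$ with $v^*(f)\ge0$. The
set $G=\{|g|>1-\eta\}$ has positive measure, so
$A\mapsto\mu(G\cap(S\times A))$ is a nonzero atomless measure on $[0,1]$. We can
therefore choose pairwise disjoint open intervals $I_1,I_2,\ldots\subset[0,1]$ and
continuous functions $\varphi_j\colon[0,1]\to[0,1]$, vanishing off $I_j$, such
that each set $G_j=G\cap\{\varphi_j=1\}$ has positive $\mu$-measure. Put
\[
 d_j=\varphi_j\,(g-f),\qquad f_j=f+d_j-\bar d_j.
\]
Then $\bar f_j=\bar f$, and $f_j$ is continuous if $f$ and $g$ are. Thus
$f_j\in V$.

We have $\lVert\bar d_j\rVert\le2|I_j|\to0$, while
$f+d_j=(1-\varphi_j)f+\varphi_jg$ has norm at most one. Hence
$\limsup_j\norm{f_j}\le1$. The $d_j$ are disjointly supported and bounded by $2$,
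so every finite sum $\sum_j\pm(f_j-f)$ has norm at most $4$. Consequently
$\sum_j|v^*(f_j-f)|<\infty$, and $v^*(f_j)\to v^*(f)$. On $G_j$,
\[
 f_j+Tf_j=\bigl(1+v^*(f_j)\bigr)g-\bar d_j.
\]
Letting $j\to\infty$, we get $\norm{\id+T}\ge(1+v^*(f))(1-\eta)$. The supremum of
the right side over $f$ and $\eta$ is $1+\norm{v^*}=1+\norm T$.
\end{proof}

\section{An estimate for bilinear forms}

In this section $V$ is either $Y$ or $W$. For $f,g\in V$ and
$\beta\in\mathcal B(V)$ define
\[
 \beta_0(f,g)=\ip{Pf}{Pg},\qquad
 \tau(\beta)=\frac13\sum_{i=1}^3\beta(\ell_i,\ell_i).
\]
Both $\beta_0$ and the functional $\tau$ have norm at most one, and
$\tau(\beta_0)=1$. Therefore
\begin{equation}\label{eq:norms}
 \norm{\beta_0}=\norm\tau=\tau(\beta_0)=1.
\end{equation}

The subspace $V_0=\{u\in V:\bar u=0\}$ is stable under multiplication by
continuous functions of $\theta$. This is what allows us to cut its elements into
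pieces. A piece that is small near $\pm h$ can be added to $\ell_h$ without
leaving the unit ball.

\begin{lemma}\label{lem:estimate}
If $\beta\in\mathcal B(V)$, $\norm\beta\le1$ and $\delta=1-\tau(\beta)$, then
\begin{equation}\label{eq:estimate}
 \norm{\beta-\beta_0}\le\sqrt{6\delta}+168\,\delta.
\end{equation}
\end{lemma}

\begin{proof}
The quadratic form $\Delta(a)=|a|^2-\beta(\ell_a,\ell_a)$ on $E$ is nonnegative
and has trace $3\delta$. So its values on any orthonormal basis add up to
$3\delta$.

For $h\in S$ let $w_h=1-|\ell_h|$. If $p,q\in V$ and $|p|,|q|\le w_h$, then
$\ell_h\pm p$ and $\ell_h\pm q$ lie in $B_V$. It follows that
\begin{equation}\label{eq:basic}
 |\beta(p,\ell_h)|\le\Delta(h),\qquad
 |\beta(\ell_h,q)|\le\Delta(h),\qquad
 |\beta(p,q)|\le\Delta(h).
\end{equation}
Indeed, the first two bounds come from $\beta(\ell_h\pm p,\ell_h)\le1$ and
$\beta(\ell_h,\ell_h\pm q)\le1$. The third comes from
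\[
 \beta(\ell_h,\ell_h)\pm\beta(p,q)
 =\tfrac12\beta(\ell_h+p,\ell_h\pm q)+\tfrac12\beta(\ell_h-p,\ell_h\mp q)\le1.
\]
Now let $u,v\in B_{V_0}$ and $a,b\in S$. We estimate $\beta$ on three kinds of
pairs.

\smallskip
\emph{Two functions of mean zero.} Put $u_k=\theta_k^2u$ and $v_k=\theta_k^2v$,
with indices modulo $3$. Since $\sum_ku_k=u$ and $\sum_kv_k=v$, expanding the
right side shows that
\[
 \beta(u,v)=\sum_{k=1}^3\bigl(\beta(u-u_k,v-v_k)-\beta(u_{k+1},v_{k+1})\bigr).
\]
We have $\theta_{k+1}^2\le1-\theta_k^2\le2w_{e_k}$, so all four functions in the
$k$th summand are bounded in modulus by $2w_{e_k}$. By \eqref{eq:basic},
\begin{equation}\label{eq:uv}
 |\beta(u,v)|\le8\sum_{k=1}^3\Delta(e_k)=24\,\delta.
\end{equation}

\smallskip
\emph{A function of mean zero and a linear function.} Choose $c\in S$ orthogonal
to $b$, and let $h_\pm=\frac12(b\pm\sqrt3\,c)\in S$, so that $b=h_++h_-$. For
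$h\in\{h_+,h_-\}$,
\[
 |\ell_b|+|\ell_h|\le\max\{|b+h|,|b-h|\}=\sqrt3,
 \qquad\text{hence}\qquad w_b+w_h\ge2-\sqrt3>\tfrac14.
\]
Thus $\chi=\min\{1,4w_b\}$ satisfies $0\le\chi\le4w_b$ and
$0\le1-\chi\le4w_{h_\pm}$. Apply \eqref{eq:basic} to each term of
\[
 \beta(u,\ell_b)=\beta(\chi u,\ell_b)
 +\beta\bigl((1-\chi)u,\ell_{h_+}\bigr)+\beta\bigl((1-\chi)u,\ell_{h_-}\bigr).
\]
The parallelogram law gives
$\Delta(h_+)+\Delta(h_-)=\frac12\Delta(b)+\frac32\Delta(c)$, and so
\begin{equation}\label{eq:mixed}
 |\beta(u,\ell_b)|\le4\bigl(\Delta(b)+\Delta(h_+)+\Delta(h_-)\bigr)
 =6\bigl(\Delta(b)+\Delta(c)\bigr)\le18\,\delta.
\end{equation}
By symmetry, $|\beta(\ell_a,v)|\le18\,\delta$ too.

\smallskip
\emph{Two linear functions.} There is $m\in B_E$ with
$\beta(\ell_a,\ell_y)=\ip my$ for all $y\in E$. Then
$|m-a|^2\le2-2\ip ma=2\Delta(a)\le6\delta$, whence
\begin{equation}\label{eq:linear}
 |\beta(\ell_a,\ell_b)-\ip ab|\le\sqrt{6\delta}.
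\end{equation}

\smallskip
Finally, any $f,g\in B_V$ can be written as $f=\ell_{Pf}+2u$ and $g=\ell_{Pg}+2v$,
with $Pf,Pg\in B_E$ and $u,v\in B_{V_0}$. By homogeneity and
\eqref{eq:uv}--\eqref{eq:linear},
\[
 |\beta(f,g)-\ip{Pf}{Pg}|
 \le\sqrt{6\delta}+2\cdot18\,\delta+2\cdot18\,\delta+4\cdot24\,\delta
 =\sqrt{6\delta}+168\,\delta.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:rankone}
Every $\beta\in\mathcal B(V)$ with $\norm\beta\le1$ satisfies
$\norm{\beta-\tau(\beta)\beta_0}\le199/100$.
\end{corollary}

\begin{proof}
Changing the sign of $\beta$, we may assume $\tau(\beta)\ge0$. The triangle
inequality suffices if $\tau(\beta)\le99/100$. In the remaining case
$\delta=1-\tau(\beta)<1/100$, and Lemma~\ref{lem:estimate} yields
\[
 \norm{\beta-\tau(\beta)\beta_0}\le\sqrt{6\delta}+169\,\delta
 <\frac{25}{100}+\frac{169}{100}<\frac{199}{100}.\qedhere
\]
\end{proof}

\section{The injective tensor square}

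Take $V=W=X^*$ in Section~3. Using the embedding \eqref{eq:embedding} of $Z_\eps$
into $\mathcal B(W)$, define
\[
 z_0=\sum_{i=1}^3x_{e_i}\otimes x_{e_i},\qquad
 \Phi(z)=\tau(\beta_z)\quad(z\in Z_\eps).
\]

\begin{proposition}\label{prop:injective}
The functional $\Phi$ strongly exposes $z_0$ in $B_{Z_\eps}$. The rank-one
operator $T_\eps z=-\Phi(z)z_0$ has norm one, and
$\norm{\id_{Z_\eps}+T_\eps}\le199/100$.
\end{proposition}

\begin{proof}
By \eqref{eq:xa} we have $\beta_{z_0}=\beta_0$, so \eqref{eq:norms} gives
$\norm{z_0}=\norm\Phi=\Phi(z_0)=1$ and $\norm{T_\eps}=1$. For $z\in B_{Z_\eps}$,
\[
 \norm{z-z_0}=\norm{\beta_z-\beta_0},\qquad
 \norm{z+T_\eps z}=\norm{\beta_z-\tau(\beta_z)\beta_0}.
\]
The first quantity tends to zero as $\Phi(z)\to1$, by Lemma~\ref{lem:estimate}.
The second is at most $199/100$, by Corollary~\ref{cor:rankone}.
\end{proof}

\section{The projective tensor square}

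Now take $V=Y$, so that $Z_\pi^*=\mathcal B(Y)$, and define
\[
 F=\frac13\sum_{i=1}^3\ell_i\otimes\ell_i\in Z_\pi.
\]

\begin{proposition}\label{prop:projective}
The tensor $F$ weak-star strongly exposes $\beta_0$ in $B_{Z_\pi^*}$. The rank-one
operator $T_\pi z=-\beta_0(z)F$ has norm one, and
$\norm{\id_{Z_\pi}+T_\pi}\le199/100$.
\end{proposition}

\begin{proof}
Evaluation at $F$ is the functional $\tau$. Hence \eqref{eq:norms} gives
$\norm F=\norm{\beta_0}=\beta_0(F)=1$ and $\norm{T_\pi}=1$, and the first
assertion follows from Lemma~\ref{lem:estimate}. The adjoint of
$\id_{Z_\pi}+T_\pi$ sends $\beta$ to $\beta-\tau(\beta)\beta_0$, so its norm is at
most $199/100$ by Corollary~\ref{cor:rankone}.
\end{proof}

Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:spaces} and
Propositions~\ref{prop:DP}, \ref{prop:injective} and~\ref{prop:projective}.

\section{Relation with the weak operator Daugavet property}

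Following \cite[Definition~5.2]{MRZ}, a Banach space $V$ has the \emph{weak
operator Daugavet property} (WODP) if, for all $v_1,\ldots,v_n\in S_V$,
$v'\in B_V$ and $\eta>0$, every slice of $B_V$ contains a point $v$ for which some
operator $A\colon V\to V$ satisfies $\norm A\le1+\eta$, $\norm{Av-v'}<\eta$ and
$\norm{Av_i-v_i}<\eta$ for all $i$. If two spaces have the WODP, their projective
tensor product has the Daugavet property \cite[Remark~5.3 and Theorem~5.4]{MRZ}.
If their duals have the WODP, their injective tensor product has the Daugavet
property \cite[Theorem~3.5]{RZ}. Combining these results with
Propositions~\ref{prop:DP}, \ref{prop:injective} and~\ref{prop:projective} gives
the following.

\begin{corollary}
The spaces $Y$ and $X^*$ have the Daugavet property but not the WODP. Moreover,
the WODP of the duals in \cite[Theorem~3.5]{RZ} cannot be weakened to the Daugavet
property of the duals.
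\end{corollary}

The first example of a Daugavet space without the WODP is due to Hamad
\cite{HamadWODP}.

\end{document}
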